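# A short elementary proof of the pointwise bipolar theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartl and Kupper proved a bipolar theorem for convex, liminf-closed sets of nonnegative Borel functions on a σ-compact metric space. Their proof uses an approximation by tight sets, a dual representation theorem for convex functionals, and Choquet's capacitability theorem. We give a direct proof of about one page. A diagonal choice of points produces one compact set under the graph of the function to be separated, and one Hahn–Banach separation on that set produces the separating measure. No result on capacities or analytic sets is assumed. The same proof gives the theorem on every Polish space and, more generally, on every metrizable Souslin space.

## 1. Introduction

Let $\Omega$ be a metric space. We use the following notation.

- $\mathcal L^0_+$ is the set of Borel functions $\Omega\to[0,+\infty]$.
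- $ca_+$ is the set of finite positive Borel measures on $\Omega$, and $\langle f,\mu\rangle=\int f\,d\mu$.
- $C_b$ and $U_b$ are the sets of bounded real functions on $\Omega$ that are continuous and upper semicontinuous, respectively.

The polar and bipolar of $H\subset\mathcal L^0_+$ are
$$
H^\circ=\{\mu\in ca_+:\langle h,\mu\rangle\le1\text{ for all }h\in H\},
$$
$$
H^{\circ\circ}=\{f\in\mathcal L^0_+:\langle f,\mu\rangle\le1\text{ for all }\mu\in H^\circ\}.
$$

The set $H$ is *monotone* if $f\in\mathcal L^0_+$ and $f\le h\in H$ imply $f\in H$. It is *closed under* $\liminf$ if the pointwise $\liminf$ of every sequence in $H$ belongs to $H$. It is *regular* if
$$
\sup_{h\in H\cap U_b}\langle h,\mu\rangle=\sup_{h\in H\cap C_b}\langle h,\mu\rangle\qquad\text{for all }\mu\in ca_+ .
$$

**Theorem 1** (Bartl–Kupper [2, Theorem 1]). *Let $\Omega$ be a σ-compact metric space, and let $H\subset\mathcal L^0_+$ be nonempty, monotone and regular. Then $H=H^{\circ\circ}$ if and only if $H$ is convex and closed under $\liminf$.*

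### Previous work

Theorem 1 is the pointwise counterpart of the bipolar theorem of Brannath and Schachermayer [4], in which functions are identified almost surely under a reference measure.

The only earlier proof I know is the one in [2]. It rests on a representation theorem of Bartl, Cheridito and Kupper [1, Theorem 2.2 and Proposition 2.3], which in turn rests on Choquet's abstract capacitability theorem [5].

Langner and Svindland [8] later characterized bipolar sets on arbitrary measurable spaces by means of a condition called $\mathcal P$-sensitivity. This does not give an independent proof of Theorem 1. In [8, Section 7.3], the fact that regularity implies $\mathcal P$-sensitivity for the sets in question is deduced from Theorem 1 itself.

### What is new

The contribution of this note is the direct proof of Theorem 1 in Sections 2 and 3. Beyond elementary topology and integration, it uses three textbook facts.

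- **Separation** [10, Theorem 3.4(a)]. If $A$ and $U$ are disjoint nonempty convex subsets of a real normed space and $U$ is open, there is a continuous linear functional $\ell$ with $\ell(a)<\ell(u)$ for all $a\in A$ and $u\in U$.
- **Riesz representation** [9, Theorem 2.14]. If $L$ is a compact metric space, every positive linear functional on $C(L)$ is integration against a finite positive Borel measure.
- **Inner regularity** [3, Theorem 1.1]. For a finite Borel measure on a metric space, the measure of a Borel set is the supremum of the measures of its closed subsets.

As a by-product, Section 4 extends the theorem beyond σ-compact spaces. Section 5 compares the two proofs and credits the classical ideas used.

## 2. A lemma on Borel sets

Call a subset $A$ of a metric space $X$ *controlled* if there are functions $r_1,r_2,\dots\colon X\to\mathbb N$, called its *controls*, with the following property:

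> Every subset of $A$ on which each $r_k$ is bounded is contained in a compact subset of $A$.

The bound may depend on $k$. No measurability of the $r_k$ is required.

**Lemma 2.** *Every Borel subset of a σ-compact metric space $X$ is controlled.*

*Proof.* We first show that countable intersections and countable unions of controlled sets $A_1,A_2,\dots$ are controlled. Take all the controls of all the $A_n$, together with
$$
r(x)=\min\{n:x\in A_n\}\qquad(r(x)=1\text{ if there is no such }n).
$$
Let $S$ be a set on which each of these countably many functions is bounded. For each $n$ there is a compact set $K_n$ with $S\cap A_n\subset K_n\subset A_n$.

- If $S\subset\bigcap_nA_n$, then $S\subset\bigcap_nK_n\subset\bigcap_nA_n$.
- If $S\subset\bigcup_nA_n$, and $N$ bounds $r$ on $S$, then $S\subset K_1\cup\dots\cup K_N\subset\bigcup_nA_n$.

In both cases the middle set is compact, which proves the claim.

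Compact sets are controlled by constant functions. Open and closed subsets of $X$ are countable unions of compact sets, so they are controlled too. Hence the sets $A$ for which both $A$ and $X\setminus A$ are controlled form a σ-algebra containing the open sets. ∎

## 3. Proof of Theorem 1

The set $H^{\circ\circ}$ contains $H$, is convex, and is closed under $\liminf$ by Fatou's lemma. This gives the "only if" part.

Conversely, let $H$ be convex and closed under $\liminf$, and let $f\in\mathcal L^0_+\setminus H$. We must find $\mu\in H^\circ$ with $\langle f,\mu\rangle>1$. Put
$$
X=\Omega\times(0,\infty),\qquad G=\{(\omega,t)\in X:t<f(\omega)\}.
$$
The space $X$ is σ-compact and $G$ is Borel, so $G$ has controls $r_1,r_2,\dots$ by Lemma 2.

Call a set $S\subset X$ *small* if there is $h\in H$ such that $t\le h(\omega)$ for all $(\omega,t)\in S$. The empty set is small, and so is every subset of a small set. Moreover:

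**(a)** *The union of an increasing sequence of small sets is small.* Indeed, if $h_n$ works for the $n$-th set, then $\liminf_nh_n\in H$ works for the union.

**(b)** *$G$ is not small.* Otherwise $f\le h$ for some $h\in H$, and monotonicity gives $f\in H$.

### Step 1. Some nonempty compact set $L\subset G$ lies in no small open set.

Put $E_0=G$, which is not small by (b). If $E_{k-1}$ is not small, then by (a) there is $n_k\in\mathbb N$ such that
$$
E_k=E_{k-1}\cap\{r_k\le n_k\}
$$
is not small. This defines sets $G=E_0\supset E_1\supset\cdots$, none of them small.

Fix a countable base of $X$. Let $V_1,V_2,\dots$ list, with repetitions allowed, all the small sets that are finite unions of basic open sets (the empty union included). Since $E_k$ is not small, we can choose
$$
x_k\in E_k\setminus V_k\qquad(k\ge1).
$$
Each $r_j$ is bounded on $\{x_1,x_2,\dots\}$, because $r_j(x_k)\le n_j$ for $k\ge j$. Hence all the $x_k$ lie in one compact set $L\subset G$.

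Suppose that $L\subset W$ with $W$ open and small. By compactness, finitely many basic open subsets of $W$ cover $L$. Their union is small, so it equals some $V_k$. This contradicts $x_k\in L\setminus V_k$.

### Step 2. Some $\mu\in(H\cap C_b)^\circ$ satisfies $\langle f,\mu\rangle>1$.

Let $\pi(\omega,t)=\omega$ and $\tau(\omega,t)=t$ be the coordinate maps on $L$. In $C(L)$, with the supremum norm, consider the convex sets
$$
A=\{h\circ\pi:h\in H\cap C_b\},\qquad U=\{u\in C(L):u>\tau\text{ everywhere on }L\}.
$$
We have $0\in A$ and $\tau+1\in U$, and $U$ is open because $L$ is compact. The two sets are disjoint: for $h\in H\cap C_b$, the set $\{(\omega,t)\in X:t<h(\omega)\}$ is open and small, so it does not contain $L$.

Hence there is a continuous linear functional $\ell$ on $C(L)$ with
$$
\ell(a)<\ell(u)\qquad\text{for all }a\in A,\ u\in U. \tag{1}
$$
In particular $\ell\ne0$. It is positive: if $v\ge0$, then $\ell(\tau+1+nv)>\ell(0)=0$ for all $n$, so $\ell(v)\ge0$.

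By the Riesz theorem, $\ell$ is integration against a nonzero finite positive Borel measure $\nu$ on $L$. Since $\tau$ is bounded and strictly positive, we can rescale $\ell$ so that $\int\tau\,d\nu=1$. Let $\mu=\nu\circ\pi^{-1}\in ca_+$.

Taking $u=\tau+\varepsilon$ in (1) and letting $\varepsilon\downarrow0$ gives $\langle h,\mu\rangle\le1$ for all $h\in H\cap C_b$. On the other hand, $L\subset G$ means that $f\circ\pi>\tau$ everywhere on $L$. Therefore
$$
\langle f,\mu\rangle=\int f\circ\pi\,d\nu>\int\tau\,d\nu=1 .
$$

### Step 3. The measure $\mu$ belongs to $H^\circ$.

Since $H$ is regular, $\langle s,\mu\rangle\le1$ for all $s\in H\cap U_b$. Let $h\in H$. By the definition of the integral and the inner regularity of $\mu$, the value $\langle h,\mu\rangle$ is the supremum of $\langle s,\mu\rangle$ over the functions
$$
s=\sum_{i=1}^m c_i1_{F_i}\le h,\qquad c_i\in[0,\infty),\quad F_i\text{ closed}.
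$$
Each such $s$ belongs to $U_b$, and it belongs to $H$ by monotonicity. Hence $\langle h,\mu\rangle\le1$.

Thus $\mu\in H^\circ$ and $\langle f,\mu\rangle>1$, so $f\notin H^{\circ\circ}$. This proves Theorem 1. ∎

Step 3 applies to every $\mu\in(H\cap C_b)^\circ$, so it also gives the identity $H^\circ=(H\cap C_b)^\circ$ of [2, Corollary 2].

## 4. Beyond σ-compact spaces

The proof in [2] needs a finite function on $\Omega$ with compact sublevel sets, and such a function exists only if $\Omega$ is σ-compact. Section 3 used only that $X$ has a countable base and that its Borel subsets are controlled. This gives the following extension, which I have not seen stated elsewhere. It covers, for example, the path space $C([0,T],\mathbb R^d)$.

**Theorem 3.** *Theorem 1 holds for every metric space $\Omega$ that is a continuous image of a Polish space.*

*Proof.* There is a continuous surjection $p$ from a complete separable metric space $(Y,d)$ onto $X=\Omega\times(0,\infty)$. So $X$ is separable and has a countable base. It remains to show that its Borel subsets are controlled.

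Let $(q_n)$ be dense in $Y$, and put $\rho_k(y)=\min\{n:d(y,q_n)<1/k\}$. A set on which each $\rho_k$ is bounded is totally bounded, so its closure is compact. Hence every closed subset of $Y$ is controlled.

The stability under countable unions and intersections shown in Lemma 2 holds in any metric space. Open subsets of $Y$ are countable unions of closed sets, so they are controlled. As in Lemma 2, it follows that all Borel subsets of $Y$ are controlled.

Now let $B\subset X$ be Borel, and let $(r_k)$ be controls for $p^{-1}(B)$. Choose any map $\sigma\colon X\to Y$ with $p\circ\sigma=\mathrm{id}_X$. If each $r_k\circ\sigma$ is bounded on $S\subset B$, then $\sigma(S)$ lies in a compact set $K\subset p^{-1}(B)$. Then $S\subset p(K)\subset B$, and $p(K)$ is compact. So $B$ is controlled, and Section 3 applies unchanged. ∎

## 5. Comparison and credits

### Comparison with the earlier proof

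Together with the results it quotes, the proof in [2] has four layers.

1. The set $H$ is approximated by sets $H_k$ of functions bounded from below, built from a penalty $\gamma/k$ with compact sublevel sets. These sets are shown to be nontrivial for large $k$, closed under $\liminf$, tight and regular. They are normalized by a shift, and at the end $H$ is recovered by intersecting them.
2. To each normalized tight set is attached a superhedging functional. Its continuity properties are checked, and two convex conjugates of it are computed and compared.
3. A dual formula for the functional is obtained on $C_b$ and then on $U_b$. This uses the Hahn–Banach, Daniell–Stone and Banach–Alaoglu theorems and a minimax theorem [1, Theorem 2.2 and Proposition 2.3].
4. The formula is extended to Borel functions. This uses Choquet's theorem [5], its functional version [1, Proposition 2.1], and the representation of Borel sets by Suslin schemes.

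In the present proof, layers 1 and 2 disappear. Layer 3 becomes a single separation in $C(L)$, with no compactness of sets of measures and no minimax argument. Layer 4 is replaced by Lemma 2 and Step 1, both proved above from the definitions.

The saving comes from the order of the argument. To invoke the capacitability theorem one must first have a functional that is continuous from above, and most of layers 1–3 serves to produce one. Here the compact set is found before any duality is used. The only continuity needed is that the region strictly below the graph of a continuous function is open.

### Credits

Several ingredients are classical.

- The recursive choice of the sets $E_k$ is the selection idea from the proof of the capacitability theorem (Choquet [5], Sion [11]).
- The conclusion of Step 1 is a zero–one form of capacitability, and I do not claim it as a new statement. The sets that are not small form what Dellacherie [6] calls a *capacitance*, in an approach going back to Sierpiński.
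- Controls are a variant of Frolík's complete sequences of countable covers [7].
- Passing from functions to subgraphs follows a remark of Choquet, worked out in [1, Proposition 2.1].
- Step 3 is the standard approximation argument, also used for [2, Corollary 2].

## References

[1] D. Bartl, P. Cheridito and M. Kupper, *Robust expected utility maximization with medial limits*, J. Math. Anal. Appl. 471 (2019), 752–775. arXiv:1712.07699.

[2] D. Bartl and M. Kupper, *A pointwise bipolar theorem*, Proc. Amer. Math. Soc. 147 (2019), 1483–1495. arXiv:1702.02490.

[3] P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.

[4] W. Brannath and W. Schachermayer, *A bipolar theorem for $L^0_+(\Omega,\mathcal F,P)$*, Séminaire de Probabilités XXXIII (1999), 349–354.

[5] G. Choquet, *Forme abstraite du théorème de capacitabilité*, Ann. Inst. Fourier 9 (1959), 83–89.

[6] C. Dellacherie, *Capacités et processus stochastiques*, Springer, 1972.

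[7] Z. Frolík, *A survey of separable descriptive theory of sets and spaces*, Czechoslovak Math. J. 20 (1970), 406–467.

[8] J. Langner and G. Svindland, *Bipolar theorems for sets of non-negative random variables*, arXiv:2212.14259.

[9] W. Rudin, *Real and Complex Analysis*, 3rd ed., McGraw-Hill, 1987.

[10] W. Rudin, *Functional Analysis*, 2nd ed., McGraw-Hill, 1991.

[11] M. Sion, *On capacitability and measurability*, Ann. Inst. Fourier 13 (1963), no. 1, 83–98.

Results in [1], [2] and [8] are numbered as in the arXiv versions.
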